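\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ov}{\overline}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks
\begin{document}
\title{The sharp threshold for instantaneous smoothing\\
in a migration-consumption model with degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The system
\[
 u_t=\Del\big(u\phi(v)\big),\qquad v_t=\Del v-uv
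\]
is studied in smoothly bounded domains of any dimension $n$, for motilities that behave like $\xi^\al$, $\al>0$, near $\xi=0$. The initial density $u_0$ is a finite measure, and the initial signal is merely bounded and nonnegative.

A global solution that is smooth for positive times and stabilizes exponentially is shown to exist for all such nontrivial data if $n\le2$, and for $n\ge3$ whenever
\[
 \limsup_{t\searrow0}\,t\,\|e^{t\Del}u_0\|_{L^\infty(\Om)}<\frac1\al+\frac{2}{\al^2(n-2)}.
\]
The constant is optimal: already in the case of equality there are data that admit no such solution on any time interval. In particular, $L^{n/2}(\Om)$ is the largest admissible Lebesgue space when $n\ge3$. The solution is unique if $\phi(\xi)=\xi$.

\medskip\noindent
{\bf Key words:} chemotaxis; degenerate diffusion; measure data; critical singularity; uniqueness\\
{\bf MSC 2020:} 35K65 (primary); 35B65, 35B40, 35A02, 92C17 (secondary)
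\end{abstract}

\section{Introduction}
This paper is concerned with the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
 u_t=\Del\big(u\phi(v)\big), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Del v-uv, & x\in\Om,\ t>0,\\[1mm]
 \pa_\nu u=\pa_\nu v=0, & x\in\pa\Om,\ t>0,\\[1mm]
 u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,\qquad &
\end{array}\right.
\end{equation}
in a bounded domain $\Om\subset\R^n$, $n\ge1$, with smooth boundary. It describes cells of density $u$ that consume a nutrient $v$ and move at a rate set by its local concentration. The cells come to rest when the nutrient runs out. More precisely, we assume that $\phi\in C^0([0,\infty))\cap C^3((0,\infty))$ and that for some $\al>0$,
\begin{equation}\label{phi}
 \phi(0)=0,\quad \phi>0\mbox{ on }(0,\infty),\quad
 \liminf_{\xi\searrow0}\frac{\phi(\xi)}{\xi^\al}>0,\quad
 \limsup_{\xi\searrow0}\frac{|\phi'(\xi)|}{\xi^{\al-1}}<\infty.
\end{equation}

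Our starting point is a theorem of Winkler \cite[Theorem 1.3]{W}. It assumes that $n\le2$, that $\Om$ is convex, that $\phi\in C^1([0,\infty))$ with $\phi'(0)>0$, so that $\al=1$, and that $u_0,v_0\in W^{1,\infty}(\Om)$ are nonnegative and nontrivial with $\sqrt{v_0}\in W^{1,2}(\Om)$. It provides a global solution that is classical for $t>0$. The first component is bounded in each $L^p(\Om)$ with $p<\infty$, and attains $u_0$ weakly.

For other $\al$ and $n$, the existence results we know of concern generalized solutions. These have been constructed for all $\al>0$ if $n\le2$ (\cite{W2d}), and for $\al\le2$ in convex domains of any dimension (\cite{Wnd}), from regular data with $v_0>0$. Lauren\c{c}ot \cite{L} proved that weak solutions stabilize in a weak topology. Uniform bounds and exponential convergence are known in the plane under additional logistic damping (\cite{HLW}). For non-degenerate motilities, Li and Winkler \cite{LW} obtained generalized solutions from measure-valued data. For the chemotaxis-consumption system with linear diffusion, global classical solvability for smooth data in all dimensions was recently shown in \cite{SWY}.

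\medskip\noindent
{\bf Degenerate diffusion and singular data.}\quad
We ask for which data the conclusion of Winkler's theorem, smoothness for all positive times, is true. We only require that
\begin{equation}\label{init}
 u_0\ne0\mbox{ is a finite nonnegative Radon measure on }\bom,\qquad
 0\le v_0\in L^\infty(\Om),\quad v_0\not\equiv0.
\end{equation}
A {\em smooth solution} of (\ref{0}) on $(0,T)$ is a pair $u,v\in C^{2,1}(\bom\times(0,T))$ with $u\ge0$ and $v>0$ that satisfies the equations and boundary conditions pointwise, and for which
\[
 u(\cdot,t)\stackrel{\star}{\rightharpoonup}u_0\ \mbox{ in }(C^0(\bom))^\star
 \qquad\mbox{and}\qquad v(\cdot,t)\to v_0\ \mbox{ in }L^1(\Om)\qquad\mbox{as }t\searrow0.
\]

The obstacle is that a concentration of cells depletes the nutrient it needs in order to disperse. Heuristically, near a singularity $u=\chi|x|^{-2}$ one expects $v\approx|x|^\gamma$ with $\gamma(\gamma+n-2)=\chi$. Crossing a distance $r$ then takes a time of order $r^{2-\al\gamma}$, which tends to zero with $r$ only if
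\[
 \chi<\chi_\star:=\frac2\al\Big(\frac2\al+n-2\Big).
\]
We prove that this is the exact threshold, without any symmetry assumption.

\medskip\noindent
{\bf Global smooth solutions. Main results I.}\quad
With $(e^{t\Del})_{t\ge0}$ denoting the Neumann heat semigroup, let
\[
 \Theta(u_0):=\limsup_{t\searrow0}\,t\,\|e^{t\Del}u_0\|_{L^\infty(\Om)},
 \qquad
 \Theta_\star:=\begin{cases}
 \infty&\mbox{if }n\le2,\\[1mm]
 \dfrac{\chi_\star}{2(n-2)}=\dfrac1\al+\dfrac2{\al^2(n-2)}&\mbox{if }n\ge3.
 \end{cases}
\]
If $n\le2$, then $\Theta(u_0)$ is finite for every finite measure. If $n\ge3$ and $x_0\in\Om$, then $\Theta(\chi|\cdot-x_0|^{-2})=\frac{\chi}{2(n-2)}$. For $\al=1$ and $n\ge3$ we have $\chi_\star=2n$ and $\Theta_\star=\frac n{n-2}$.

\begin{theo}\label{T1}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and assume (\ref{phi}), (\ref{init}) and
\[
 \Theta(u_0)<\Theta_\star .
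\]
Then (\ref{0}) has a smooth solution on $(0,\infty)$ such that $u>0$ and
\[
 \sup_{t\ge\tau}\Big\{\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\Big\}<\infty
 \qquad\mbox{for all }\tau>0.
\]
Moreover, there are $u_\infty\in C^0(\bom)$ and $C>0$ such that
\[
 \|u(\cdot,t)-u_\infty\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le Ce^{-t/C}
 \qquad\mbox{for all }t\ge1.
\]
\end{theo}

\noindent
{\bf Optimality. Main results II.}\quad
The number $\Theta_\star$ cannot be increased, and the strict inequality cannot be replaced by a weak one.

\begin{theo}\label{T2}
Let $n\ge3$ and $x_0\in\Om$, and assume (\ref{phi}).
\begin{itemize}
\item[(i)] Let $0\le u_0\in L^1(\Om)$ be of class $C^1$ in a punctured neighborhood of $x_0$, with
\[
 \chi_\star<\liminf_{x\to x_0}|x-x_0|^2u_0(x)\le\limsup_{x\to x_0}|x-x_0|^2u_0(x)<\infty .
\]
Then there is $\eps_0>0$ such that whenever $v_0$ satisfies (\ref{init}) and $v_0\le\eps_0$, the problem (\ref{0}) has no smooth solution on any interval $(0,T)$.
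\item[(ii)] There are $u_0\in\bigcap_{1\le p<n/2}L^p(\Om)$ and $v_0\in C^\infty(\bom)$ satisfying (\ref{init}) and $\Theta(u_0)=\Theta_\star$ for which (\ref{0}) has no smooth solution on any interval $(0,T)$.
\end{itemize}
\end{theo}

For $n\ge3$ we have $\Theta(u_0)\le C\|u_0\|_{L^{n/2}(\Om)}$. By density of bounded functions, $\Theta$ therefore vanishes on $L^{n/2}(\Om)$. This gives:

\begin{cor}
Assume (\ref{phi}). If $n\le2$, then all data as in (\ref{init}) admit a global smooth solution. If $n\ge3$ and $p\ge1$, then all such data with $u_0\in L^p(\Om)$ do so if and only if $p\ge\frac n2$.
\end{cor}

\noindent
{\bf Uniqueness and bounded data. Main results III.}\quad
For the prototype motility, no further condition on the solution is needed for uniqueness.

\begin{theo}\label{T3}
Let $\phi(\xi)=\xi$, and assume (\ref{init}) with $\Theta(u_0)<\infty$. Then (\ref{0}) has at most one smooth solution on any interval $(0,T)$.
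\end{theo}

The last result covers all data and motilities from \cite{W}. Even for $n\le2$, it strengthens the $L^p$ bounds and weak initial traces found there to $L^\infty$ bounds and uniform convergence.

\begin{theo}\label{T4}
Assume (\ref{phi}) with $\al=1$, and (\ref{init}) with $u_0\in L^\infty(\Om)$ and $v_0$ H\"older continuous in $\bom$. Then the solution from Theorem \ref{T1} satisfies $u\in L^\infty(\Om\times(0,\infty))$ and $v\in C^0(\bom\times[0,\infty))$. It is the only smooth solution for which $u$ is bounded near $t=0$. If $u_0\in C^0(\bom)$, then $u\in C^0(\bom\times[0,\infty))$. If $v_0\in W^{1,\infty}(\Om)$, then $v\in L^\infty((0,\infty);W^{1,\infty}(\Om))$.
\end{theo}

We do not claim that every datum with $\Theta(u_0)\ge\Theta_\star$ fails to be smoothed. We also leave open uniqueness for singular data and general $\phi$.

\medskip\noindent
{\bf Strategy.}\quad
We work with the time integral of $u\phi(v)$, which was used for (\ref{0}) by Lauren\c{c}ot \cite{L}, or equivalently with a Newtonian potential $g$ of $u$. Comparison arguments for such potentials in local sensing models go back to Fujie and Jiang \cite{FJ}. In our setting $g$ is initially unbounded, and the main task is to show that it becomes bounded at once. Lemma \ref{avg} controls local averages of $\ln\frac1v$ with the optimal constant. Lemma \ref{key} deduces that $m=\max g$ loses a fixed fraction of its value within a time of order $\frac1m$.

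Section \ref{S3} passes from bounded $g$ to bounded $u$. The idea that monotonicity in time gives an elementary route to H\"older estimates is due to Bouton, Desvillettes and Dietert \cite{BDD}. Theorem \ref{T2} is proved by induction over spatial scales. Theorem \ref{T3} rests on a cancellation between a relative entropy and an $L^2$ distance.

\section{Instantaneous boundedness of the potential}\label{S2}
We write $S_t=e^{t\Del}$, $u(t)=u(\cdot,t)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Om)}$, and denote the mean value of $f$ by $\ov f$. Let $M:=u_0(\bom)$, $\ov u:=M/|\Om|$ and $K:=\|v_0\|_\infty$. By (\ref{phi}), there are $\lambda,\Lambda>0$ with
\begin{equation}\label{lam}
 \lambda\xi^\al\le\phi(\xi)\le\Lambda\xi^\al\quad\mbox{and}\quad|\phi'(\xi)|\le\Lambda\xi^{\al-1}
 \qquad\mbox{for all }\xi\in(0,K].
\end{equation}

We use the following known bounds for the Neumann heat kernel $G$ (\cite{CK}, \cite{Wang}, \cite{EI}). There is $C_0\ge1$ such that for $x,y\in\bom$, $t\in(0,1]$ and $k\in\{0,1,2\}$,
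\begin{equation}\label{K1}
 G(x,y,t)\ge C_0^{-1}t^{-\frac n2}e^{-\frac{C_0|x-y|^2}{t}},\qquad
 |D_x^kG(x,y,t)|\le C_0t^{-\frac{n+k}2}e^{-\frac{|x-y|^2}{C_0t}}.
\end{equation}
For $t\ge1$ one has $G\ge\frac1C$ and $|G-|\Om|^{-1}|\le Ce^{-t/C}$. Put $R_0:=2C_0^2$. Since $G_t=\Del_xG$, for each $R\ge R_0$ it follows that
\begin{equation}\label{K2}
 G(x,y,t)+t^{1-\frac k2}|x-y|^k|G_t(x,y,t)|\le C(R)\,G(x,y,t')
\end{equation}
whenever $t\in(0,1]$, $t'\in[R_0t,Rt]$ and $k\in[0,2]$. The inverse of $-\Del$ under Neumann conditions, normalized to have mean value zero, satisfies
\begin{equation}\label{K3}
 \cN f:=\int_0^\infty(S_\sigma f-\ov f)\,d\sigma\ge-C\ov f\qquad\mbox{for all finite measures }f\ge0.
\end{equation}

In this section and the next, we assume the hypotheses of Theorem \ref{T1} and fix $\theta_0\in(\Theta(u_0),\Theta_\star)$. For $j\in\N$, the data $(S_{1/j}u_0,S_{1/j}v_0)$ are smooth and positive in $\bom$. By Amann's theory \cite{A}, they give rise to a positive classical solution of (\ref{0}) on a maximal interval $[0,T_j)$. If $T_j<\infty$, then $\|u\|_{C^1(\bom)}+\|v\|_{C^1(\bom)}+\|\frac1v\|_\infty$ is unbounded near $T_j$. We denote this solution by $(u,v)$ and note that $\io u=M$ and $v\le K$.

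{\em All times in the lemmas of Sections \ref{S2} and \ref{S3} are understood to be less than $T_j$. The positive constants $c$ and $C$ may change from line to line, but never depend on $j$ or $T_j$.}

We begin with the basic properties of
\[
 \omega(t):=\int_0^tu\phi(v)\,dt'\qquad\mbox{and}\qquad g(t):=c_0+\cN u(0)-\omega(t).
\]

\begin{lem}\label{pot}
The function $g$ satisfies $\pa_\nu g=0$ and
\begin{equation}\label{g}
 -\Del g=u-\ov u,\qquad g_t=-u\phi(v)\le0,\qquad g\ge\ov g-C,
\end{equation}
and
\begin{equation}\label{mono}
 t\mapsto e^{\ov ut}\io v(t)e^{-g(t)}\quad\mbox{is nondecreasing.}
\end{equation}
The number $c_0$ can be fixed independently of $j$ so that for all $t\in[0,1]$ and $s\in(0,1]$,
\begin{equation}\label{g2}
 g(t)\ge0,\qquad S_sg(t)\le\theta_0\ln\frac1s+C,\qquad\io v(t)\ge c.
\end{equation}
\end{lem}

\begin{proof}
Integrating the first equation in time gives $g=c_0-\ov\omega+\cN u$. With (\ref{K3}), this proves (\ref{g}). As $\ov\omega(t)\le\Lambda K^\al\ov ut$, it also shows that $g\ge0$ for $t\le1$ if $c_0$ is large. Since $\|S_\sigma u(0)\|_\infty\le\|S_\sigma u_0\|_\infty\le\theta_0/\sigma$ for small $\sigma$, we have
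\[
 S_sg(t)\le S_sg(0)=c_0+\int_s^\infty\big(S_\sigma u(0)-\ov u\big)d\sigma\le\theta_0\ln\frac1s+C.
\]
Next, $\Del e^{-g}=e^{-g}(|\na g|^2+u-\ov u)$ gives
\[
 \frac d{dt}\io ve^{-g}=\io ve^{-g}\big(|\na g|^2-\ov u+u\phi(v)\big),
\]
and hence (\ref{mono}). For $t\le1$, Jensen's inequality now yields
\[
 \io v(t)\ge e^{-\ov u}\io v(0)e^{-g(0)}\ge e^{-\ov u}\|v_0\|_1\exp\Big(-\frac{Kc_0|\Om|}{\|v_0\|_1}\Big).\qedhere
\]
\end{proof}

The next argument is taken from the proof of \cite[Proposition 1.1]{W}.

\begin{lem}\label{log}
Let $\eta>0$, $N>0$, $t_0\ge0$ and $h\in(0,1]$. If $v\le N$ and $\io v\ge\eta N$ on $[t_0,t_0+h]$, then
\[
 \io\ln\frac N{v(t_0+h)}\le\frac{C(\eta)}h.
\]
\end{lem}

\begin{proof}
The function $z:=\ln\frac Nv\ge0$ solves
\begin{equation}\label{z}
 z_t=\Del z-|\na z|^2+u.
\end{equation}
The set $\{v\ge\frac{\eta N}{2|\Om|}\}$ has measure at least $\frac\eta2$, and $z\le\ln\frac{2|\Om|}\eta$ there. By Poincar\'e's inequality, $y:=\io z\le C(\eta)(1+\|\na z\|_2)$. Hence $y'=M-\|\na z\|_2^2\le C(\eta)-c(\eta)y^2$, and an ODE comparison gives the claim.
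\end{proof}

For the rest of this section let $z:=\ln\frac Kv$. By (\ref{g2}) and Lemma \ref{log},
\begin{equation}\label{z1}
 \io z(t)\le\frac Ct\qquad\mbox{for all }t\in(0,1].
\end{equation}
The value of $\Theta_\star$ enters only through the following lemma. To reach it, we have to keep the gradient term in (\ref{z}).

\begin{lem}\label{avg}
There is $\beta\in(0,1)$ such that for all $x\in\bom$, $\sigma\in(0,\frac12]$ and $0<\tau\le t_1<t_1+h\le1$,
\[
 \frac\al h\int_{t_1}^{t_1+h}\big(S_\sigma z(t)\big)(x)\,dt\le\beta\ln\frac1\sigma+\frac{C(\tau)}h .
\]
\end{lem}

\begin{proof}
Let $d:=\frac{n-2}2$ if $n\ge3$, and let $d>0$ be small if $n\le2$, so that in both cases $\theta_0<\frac1\al+\frac1{\al^2d}$. With $k:=\frac1{\al d}$, this says that
\[
 \beta:=\frac{\al(k^2d+\theta_0)}{1+2k}<1.
\]
For $s\in(0,1)$ put $\psi_s:=\int_s^1G(x,\cdot,\rho)\,d\rho$. Then $\pa_\nu\psi_s=0$ and $\Del\psi_s=G(x,\cdot,1)-G(x,\cdot,s)$. By (\ref{g}) and (\ref{g2}),
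\begin{equation}\label{a1}
 \io u\psi_s=\ov u(1-s)+(S_sg)(x)-(S_1g)(x)\le\theta_0\ln\frac1s+C\qquad\mbox{for }t\le1.
\end{equation}
From (\ref{K1}) we have $c\le\psi_\sigma\le C\sigma^{-d}$, and therefore
\begin{equation}\label{a2}
 \io\frac{|\na\psi_\sigma|^2}{\psi_\sigma}=\io\big(G(x,\cdot,\sigma)-G(x,\cdot,1)\big)\ln\psi_\sigma\le d\ln\frac1\sigma+C.
\end{equation}
We test (\ref{z}) by $\psi_\sigma$ and use $-|\na z|^2\psi_\sigma\le-2k\na z\cdot\na\psi_\sigma+k^2|\na\psi_\sigma|^2/\psi_\sigma$. This gives
\[
 \frac d{dt}\io z\psi_\sigma\le(1+2k)\io z\Del\psi_\sigma+k^2\io\frac{|\na\psi_\sigma|^2}{\psi_\sigma}+\io u\psi_\sigma .
\]
By (\ref{z1}), (\ref{a1}) and (\ref{a2}), for $t\in[\tau,1]$ we obtain
\begin{equation}\label{a3}
 \frac d{dt}\io z\psi_\sigma+(1+2k)(S_\sigma z)(x)\le(k^2d+\theta_0)\ln\frac1\sigma+C(\tau).
\end{equation}

It remains to bound $\io z(t_1)\psi_\sigma$ independently of $\sigma$. For $t\in[t_1-\frac\tau2,t_1)$, (\ref{z}), (\ref{z1}) and (\ref{a1}) show that
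\[
 \frac d{dt}\io z(t)\psi_{\sigma+t_1-t}\le(S_1z(t))(x)+\io u(t)\psi_{\sigma+t_1-t}\le C(\tau)+\theta_0\ln\frac1{t_1-t}.
\]
Since $\psi_{\sigma+\tau/2}\le C(\tau)$, it follows that $\io z(t_1)\psi_\sigma\le C(\tau)$. Now integrate (\ref{a3}) over $(t_1,t_1+h)$ and use $z\ge0$.
\end{proof}

We also need that $g$ controls the parabolic potential of $u$.

\begin{lem}\label{kato}
For $0<h\le\min\{1,t\}$ we have
\[
 \int_0^hS_\rho u(t-\rho)\,d\rho\le C\big(1+\osc g(t-h)\big).
\]
\end{lem}

\begin{proof}
Let $D:=\max\{R_0,1+\Lambda K^\al\}$. Then $g_t-D\Del g\ge u-D\ov u$ by (\ref{g}), so that
\[
 \int_0^hS_{D\rho}u(t-\rho)\,d\rho\le g(t)-S_{Dh}g(t-h)+D\ov u\le\osc g(t-h)+D\ov u.
\]
By (\ref{K2}), $G(x,y,\rho)\le CG(x,y,D\rho)$.
\end{proof}

We come to the main step. Near a point where $g$ is almost maximal, a fixed fraction of the available nutrient is consumed. Lemma \ref{avg} says that enough nutrient is available, and consumption lowers $g$.

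\begin{lem}\label{key}
For each $\tau\in(0,1)$ we have $\max_{\bom}g(\tau)\le C(\tau)$.
\end{lem}

\begin{proof}
Let $m(t):=\max_{\bom}g(t)$, which is nonincreasing. Fix $\delta>0$ with $\beta':=(1+\delta)\beta<1$, let $c_1:=C(\frac\tau2)$ be the constant from Lemma \ref{avg}, and put
\[
 p:=\frac\delta{2(1+\delta)},\qquad\eps:=\frac p{2(1+\theta_0)},\qquad L:=\frac{2(1+\delta)c_1}{(1-\beta')\eps}.
\]
We claim that there is $m_0=m_0(\tau)\ge1$ such that
\begin{equation}\label{claim}
 m(t_2)\le(1-\eps)m(t_1)\qquad\mbox{if }\ m(t_1)\ge m_0\ \mbox{ and }\ \frac\tau2\le t_1<t_2:=t_1+\frac{2L}{m(t_1)}\le\tau.
\end{equation}
Write $m:=m(t_1)$, $h:=L/m$ and $\sigma:=e^{-\eps m}$. For large $m_0$ we have $\sigma\le h\le\frac12$. Suppose that $g(x,t_2)>(1-\eps)m$ for some $x\in\bom$. Then
\begin{equation}\label{k0}
 0\le g\le m\ \mbox{ in }\bom\times[t_1,t_2]\qquad\mbox{and}\qquad g(x,\cdot)>(1-\eps)m\ \mbox{ on }[t_1,t_2].
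\end{equation}

{\em Step 1: A minorant of $v$.} Fix $t\in[t_1+\sigma,t_1+\sigma+h]$, and let
\[
 Z(t):=\big(S_\sigma z(t-\sigma)\big)(x),\qquad\ell:=Ke^{-(1+\delta)Z(t)},\qquad y_0:=\min\Big\{1,\frac{v(t-\sigma)}\ell\Big\}.
\]
We have $y_0=1$ wherever $z(t-\sigma)\le(1+\delta)Z(t)$. Markov's inequality for the probability density $G(x,\cdot,\sigma)$ therefore gives
\begin{equation}\label{k1}
 (S_\sigma y_0)(x)\ge1-\frac1{1+\delta}=2p.
\end{equation}
Let $y$ solve $(\pa_t-\Del+u)y=0$ on the time interval $(t-\sigma,t]$, with Neumann conditions and $y(t-\sigma)=y_0$. By comparison, $0\le y\le1$ and $\ell y\le v$.

{\em Step 2: The value $y(x,t)$ is small.} The function $f:=1+m-g\ge1$ satisfies
\[
 (\pa_t-\Del+u)f=u\phi(v)+\ov u+u(f-1)\ge0.
\]
Thus $t'\mapsto f(t')+S_{t'-t+\sigma}\,g(t-\sigma)$ is a supersolution, and it equals $1+m$ at $t'=t-\sigma$. By comparison, (\ref{k0}) and (\ref{g2}),
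\begin{equation}\label{k2}
 y(x,t)\le\frac{f(x,t)+(S_\sigma g(t-\sigma))(x)}{1+m}\le\frac{1+\eps m+\theta_0\eps m+C}{1+m}\le p,
\end{equation}
provided that $m_0$ is large.

{\em Step 3: Consumption.} Consider the measure $d\mu:=G(x,\xi,t-t')u(\xi,t')\,d\xi\,dt'$ on $\Om\times(t-\sigma,t)$. Its total mass is at most $Cm$ by Lemma \ref{kato} and (\ref{k0}). Duhamel's formula, (\ref{k1}) and (\ref{k2}) give
\[
 \int y\,d\mu=(S_\sigma y_0)(x)-y(x,t)\ge p.
\]
Hence $\int y^\al d\mu\ge cm^{-\al}$. This follows from $y^\al\ge y$ if $\al\le1$, and from H\"older's inequality if $\al>1$. As $\phi(v)\ge\lambda\ell^\al y^\al$, we obtain
\[
 -\int_0^\sigma\big(S_\rho g_t(t-\rho)\big)(x)\,d\rho=\int\phi(v)\,d\mu\ge cm^{-\al}e^{-(1+\delta)\al Z(t)}.
\]
We integrate this over $t\in(t_1+\sigma,t_1+\sigma+h)$. By (\ref{k0}), the left side contributes at most $\sigma m$. Using Jensen's inequality and Lemma \ref{avg} on the right, we find that
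\[
 \sigma m\ge cm^{-\al}h\,\sigma^{\beta'}e^{-(1+\delta)c_1/h}.
\]
By the choice of $\sigma$, $h$ and $L$, this reads $e^{-(1-\beta')\eps m/2}\ge cLm^{-\al-2}$, which is false for large $m$. This proves (\ref{claim}).

{\em Step 4: Iteration.} Suppose that $m(\tau)\ge\max\{m_0,\frac{4L}{\eps\tau}\}$. Let $t_1:=\frac\tau2$ and $t_{i+1}:=t_i+2L/m(t_i)$. If $t_i\le\tau$, then (\ref{claim}) gives $m(t_l)\ge(1-\eps)^{l-i}m(\tau)$ for $l\le i$, and so
\[
 t_{i+1}\le\frac\tau2+\frac{2L}{\eps m(\tau)}\le\tau.
\]
Thus $t_i\le\tau$ for all $i$. But then $m(\tau)\le(1-\eps)^{i-1}m(\frac\tau2)\to0$, a contradiction.
\end{proof}

A lower bound for $g$ that is uniform in time requires a bound for $\ov\omega$. The following argument covers all $\al>0$.

\begin{lem}\label{gbd}
For each $\tau\in(0,1)$ we have $\|g(t)\|_\infty\le C(\tau)$ for all $t\ge\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{key} and (\ref{g}), it suffices to bound $X(t):=1+\max g(\tau)-\ov g(t)\ge1$. Let $E:=\io v^2$ and $D:=\io|\na v|^2+\io uv^2$, so that $E'=-2D$. We have $\io|\na g|^2=\io u(g-\ov g)\le MX$, and hence
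\[
 \ov u\io v=\io uv-\io\na g\cdot\na v\le C\sqrt{XD}.
\]
By Poincar\'e's inequality, $E\le CXD$. With $\kappa:=\frac12\min\{\al,1\}$, H\"older's inequality gives
\[
 X'\le C\io uv^{2\kappa}\le CD^\kappa\le CD\Big(\frac XE\Big)^{1-\kappa}.
\]
Thus $(X^\kappa)'\le-C(E^\kappa)'$. Since $X(\tau)\le C(\tau)$ and $E\le K^2|\Om|$, the claim follows.
\end{proof}

\section{Higher regularity. Proof of Theorem \ref{T1}}\label{S3}
In this section $\tau\in(0,1)$ is arbitrary, and all constants may depend on $\tau$. We write
\[
 a:=\phi(v)\qquad\mbox{and}\qquad b(t):=\io v(t).
\]
First we show that the degeneracy is uniform in space.

\begin{lem}\label{har}
For $t\ge\tau$ we have
\[
 cb\le v\le Cb,\qquad cb^\al\le a\le Cb^\al\qquad\mbox{and}\qquad cb\le-b'\le Cb.
\]
\end{lem}

\begin{proof}
Let $h:=\frac\tau4$ and $N:=C_0h^{-n/2}b(t-3h)$. Since $v_t\le\Del v$, (\ref{K1}) gives $v\le N$ on $[t-2h,t]$. By (\ref{mono}) and Lemma \ref{gbd}, $b\ge cN$ on this interval. Lemma \ref{log} thus shows that $z:=\ln\frac Nv$ satisfies $\io z(t-h)\le C$. By (\ref{z}) and Lemmas \ref{kato} and \ref{gbd},
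\[
 z(t)\le S_hz(t-h)+\int_0^hS_\rho u(t-\rho)\,d\rho\le C.
\]
So $cN\le v(t)\le N$, which proves the first claim. The others follow from (\ref{lam}) and $b'=-\io uv$.
\end{proof}

A hole-filling argument now yields a subcritical estimate for $u$ (compare \cite{BDD}).

\begin{lem}\label{mor}
There is $\kappa\in(0,1)$ such that $\|S_su(t)\|_\infty\le Cs^{\kappa-1}$ for all $s\in(0,1]$ and $t\ge\tau$.
\end{lem}

\begin{proof}
Choose $c_1,c_2>0$ with $c_1b^\al\le a\le c_2b^\al$ for $t\ge\frac\tau2$, and let $\vartheta(t):=\int_{\tau/2}^tb^\al$. By (\ref{g2}), $\vartheta(\tau)\ge c$. Put $P_sf:=S_sf-\ov us$. Then $g-P_sg=\int_0^sS_\sigma u\,d\sigma$, so that by Lemma \ref{gbd},
\[
 k(s,t):=\Big\|\int_0^sS_\sigma u(t)\,d\sigma\Big\|_\infty\le C\qquad\mbox{for }s\le1\mbox{ and }t\ge\frac\tau2.
\]
Let $R:=2R_0(c_2+1)$, and let $\frac\tau2\le t'<t$ be such that $r:=\vartheta(t)-\vartheta(t')\le\frac1R$. Since $\Del g-\ov u=-u\le0$,
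\[
 c_2b^\al(\Del g-\ov u)\le g_t\le c_1b^\al(\Del g-\ov u).
\]
By comparison, $P_{c_2r}g(t')\le g(t)\le P_{c_1r}g(t')$. Therefore, pointwise in $\bom$,
\[
 \int_0^rS_\sigma u(t)\,d\sigma\le P_{c_1r}g(t')-P_{(c_2+1)r}g(t')=\int_{c_1r}^{(c_2+1)r}S_\sigma u(t')\,d\sigma=:I.
\]
By (\ref{K2}) there is $c_3>0$ such that
\[
 I\le c_3\int_{Rr/2}^{Rr}S_\sigma u(t')\,d\sigma\le c_3\big(k(Rr,t')-I\big).
\]
Hence $k(r,t)\le qk(Rr,t')$ with $q:=\frac{c_3}{1+c_3}<1$.

If $t\ge\tau$ and $R^ir\le\min\{1,\vartheta(\tau)\}$, we can apply this $i$ times, because $r+\dots+R^{i-1}r\le R^ir$. This gives $k(r,t)\le Cq^i$, and thus $k(r,t)\le Cr^\kappa$ for all $r\le1$ and some $\kappa\in(0,1)$. Finally, (\ref{K2}) shows that $s\|S_su(t)\|_\infty\le Ck(2R_0s,t)$. This proves the claim for $s\le\frac1{2R_0}$, and for larger $s$ it follows from $\io u=M$.
\end{proof}

To continue, we freeze the motility at one point. For $x\in\bom$, $s>0$ and $0\le t_0<t$, let $A(t'):=s+\int_{t'}^ta(x,t'')\,dt''$. Differentiating $t'\mapsto\io G(x,y,A(t'))u(y,t')\,dy$ gives
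\begin{equation}\label{fr}
 (S_su(t))(x)=(S_{A(t_0)}u(t_0))(x)+\int_{t_0}^t\io G_t(x,y,A(t'))\big(a(y,t')-a(x,t')\big)u(y,t')\,dy\,dt'.
\end{equation}

\begin{lem}\label{inf}
For $t\ge\tau$ we have $\|u(t)\|_\infty\le C$ and $\|v(t)\|_{C^1(\bom)}\le Cb(t)$.
\end{lem}

\begin{proof}
Let $h:=\frac\tau4$, and take $\kappa$ from Lemma \ref{mor} applied with $h$ in place of $\tau$. By (\ref{K1}), $\|S_\rho f\|_{C^\kappa(\bom)}\le C\rho^{-\kappa/2}\|S_{\rho/2}f\|_\infty$ for $\rho\le1$. For $t\ge\frac\tau2$, Duhamel's formula and Lemma \ref{har} thus give
\begin{equation}\label{vh}
 \|v(t)\|_{C^\kappa(\bom)}\le C\|v(t-h)\|_\infty\Big(1+\int_0^h\rho^{-\frac\kappa2}\|S_{\rho/2}u(t-\rho)\|_\infty\,d\rho\Big)\le Cb(t).
\end{equation}
By (\ref{lam}) and Lemma \ref{har}, it follows that $|a(y,t)-a(x,t)|\le Ca(x,t)|x-y|^\kappa$ for $t\ge\frac\tau2$.

Let $\frac\tau2\le\tau_1<\tau_2\le\tau$ and $\mu\ge0$, and suppose that $\|S_su(t)\|_\infty\le Cs^{-\mu}$ for $s\le1$ and $t\ge\tau_1$. There is $c_1\in(0,\frac12]$ such that for all $x\in\bom$ and $t\ge\tau_2$ we can find $t_0\in[\tau_1,t)$ with $\int_{t_0}^ta(x,\cdot)=c_1$. We use (\ref{K2}) with $k=\kappa$ in (\ref{fr}) and substitute $A=A(t')$. For $s\le\frac12$ this gives
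\[
 (S_su(t))(x)\le C+C\int_s^1A^{\frac\kappa2-1-\mu}\,dA\le Cs^{-(\mu-\frac\kappa4)_+}.
\]
Starting from $\mu=1-\kappa$, we reach $\mu=0$ after finitely many such steps. Letting $s\searrow0$ then bounds $u$ for $t\ge\tau$. As $\tau$ was arbitrary, we may now repeat (\ref{vh}) with $\kappa=1$.
\end{proof}

What remains is standard parabolic theory.

\begin{lem}\label{sch}
There is $\kappa\in(0,1)$ such that
\begin{equation}\label{hol}
 |u(x,t)-u(y,t')|\le C|x-y|^\kappa+C\Big(\int_t^{t'}b^\al\Big)^{\kappa/2}\qquad\mbox{for }x,y\in\bom\mbox{ and }\tau\le t\le t'.
\end{equation}
Moreover, $T_j=\infty$, and for each $T>\tau$ the functions $u$ and $v$ are bounded in $C^{2+\kappa,1+\kappa/2}(\bom\times[\tau,T])$ uniformly in $j$.
\end{lem}

\begin{proof}
In the time variable $\vartheta=\int_{\tau/2}^tb^\al$, the first equation becomes
\[
 u_\vartheta=\na\cdot\big(b^{-\al}a\na u+ub^{-\al}\na a\big),
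\]
with zero flux on $\pa\Om$. By Lemmas \ref{har} and \ref{inf}, this equation is uniformly parabolic, and $u$ and $ub^{-\al}\na a$ are bounded. Since $\vartheta(\tau)\ge c$, the De Giorgi--Nash estimate up to the boundary (\cite{PV}) gives (\ref{hol}).

On bounded time intervals away from $t=0$, Lemma \ref{har} and (\ref{g2}) bound $v$ from below. There we apply Schauder estimates (\cite{LSU}) first to the second equation, and then to $u_t=a\Del u+2\na a\cdot\na u+u\Del a$, using that $\phi\in C^3((0,\infty))$. As $\tau$ is arbitrary, this gives the stated bounds on $\bom\times[\tau,\min\{T,T_j\})$, after decreasing $\kappa$. Choosing $\tau<T_j$, we see that $T_j$ cannot be finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Denote the above solutions by $(u_j,v_j)$. By Lemma \ref{sch}, a subsequence converges in $C^{2,1}_{loc}(\bom\times(0,\infty))$ to a pair $(u,v)$. By Lemma \ref{har} and (\ref{g2}) we have $v>0$, so $(u,v)$ satisfies the equations and boundary conditions. As $\io u=M>0$, the strong maximum principle gives $u>0$.

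The bounds for $t\ge\tau$ follow from Lemma \ref{inf}. By Lemma \ref{har}, $b(t)\le Ce^{-ct}$ uniformly in $j$. Lemma \ref{inf} and (\ref{hol}) therefore give
\[
 \|u(t)-u(t')\|_\infty+\|v(t)\|_{C^1(\bom)}\le Ce^{-ct}\qquad\mbox{for }1\le t\le t',
\]
which proves the statement on stabilization. Finally, for $\varphi\in C^2(\bom)$ with $\pa_\nu\varphi=0$,
\[
 \Big|\io\big(u_j(t)-u_j(0)\big)\varphi\Big|\le\Lambda K^\al M\|\Del\varphi\|_\infty t
 \qquad\mbox{and}\qquad\|v_j(t)-S_tv_j(0)\|_1\le KMt.
\]
These inequalities pass to the limit. Since such $\varphi$ are dense in $C^0(\bom)$, the initial conditions hold.
\end{proof}

\section{Persistence of singularities. Proof of Theorem \ref{T2}}
Let $(u,v)$ now be any smooth solution. Then $\io u=M$ and $v(t)\le S_tv_0\le K$, so that $\omega(t):=\int_0^tu\phi(v)$ satisfies $\|\omega(t)\|_1\le Ct$. Integrating the first equation over $(t_0,t)$ and letting $t_0\searrow0$ gives
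\begin{equation}\label{om}
 \omega(t)=\ov\omega(t)+\cN u_0-\cN u(t),\qquad\mbox{and in particular}\qquad\Del\omega=u-u_0.
\end{equation}

In this section we let $n\ge3$, $x_0=0$, $B_r:=B_r(0)$ and $K\le1$, and we take $\Lambda$ in (\ref{lam}) valid on $(0,1]$. We assume that $B_{5R}\subset\Om$ and that
\begin{equation}\label{sing}
 u_0\in C^1(B_{5R}\setminus\{0\})\qquad\mbox{with}\qquad\chi_\star\le|x|^2u_0\le\ov\chi\quad\mbox{in }B_{5R}\setminus\{0\}.
\end{equation}
Fix $T>0$ within the interval of existence. Then $\omega\in C^{2,1}((B_{5R}\setminus\{0\})\times(0,T])$. In $B_{5R}$, the function $\cN u_0$ differs from the Newtonian potential of $u_0|_{B_{5R}}$ by a smooth function. Since $\int_{B_R}|y|^{-n}dy=\infty$, Fatou's lemma and (\ref{om}) show that
\begin{equation}\label{blow}
 \omega(x,t)\to\infty\quad\mbox{as }x\to0,\qquad\mbox{locally uniformly in }t\in(0,T].
\end{equation}
We shall contradict this by bounding $\omega$ on a sequence of shrinking annuli. As $\Del\omega\ge-u_0$, the mean value inequality gives
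\begin{equation}\label{mv}
 \omega(x,T)\le\frac1{|B_s|}\int_{B_s(x)}\omega(T)+\frac{4\ov\chi s^2}{|x|^2}\qquad\mbox{if }0<|x|\le4R\mbox{ and }0<s\le\frac{|x|}4.
\end{equation}

For $\rho\in(0,R]$ and $k\in\N$, let $m_k(\rho)$ be the supremum of $v^\al$ over
\[
 \ov B_{3\rho}\times\big(((k-1)\rho^2,k\rho^2]\cap(0,T]\big),
\]
with $\sup\emptyset:=0$. Put $N(\rho):=\sum_{k\ge1}m_k(\rho)$ and $m_0:=\|v_0\|^\al_{L^\infty(B_{4R})}$. We call $\rho$ {\em good} if $\omega(\cdot,T)\le1$ on $\{3\rho\le|x|\le4\rho\}$. The next lemma carries smallness from one scale to the next.

\begin{lem}\label{step}
Let $\chi\in(\chi_\star,\ov\chi]$. There are $\theta,\theta'\in(0,\frac14)$, $\eps\in(0,1)$ and $C_1>0$, depending only on $n$, $\phi$, $\chi$ and $\ov\chi$, with the following property. Suppose that $\rho\in(0,R]$ is good, that $N(\rho)\le\eps$, and that $u_0\ge\chi|x|^{-2}$ for $\theta'\rho\le|x|\le\rho$. Then $\theta\rho$ is good, and
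\[
 N(\theta\rho)\le\tfrac12N(\rho)+C_1m_0.
\]
\end{lem}

\begin{proof}
The equations are invariant under $(u,v,\omega)\mapsto(\rho^2u,v,\omega)(\rho x,\rho^2t)$, so we may assume that $\rho=1$. Since $\chi>\chi_\star$, we can fix $\gamma>\frac2\al$ and $\eta\in(0,1)$ such that, with $p:=1+\eta$,
\[
 \mu:=\min\{1,\chi-\gamma(\gamma+n-2)\}>0\qquad\mbox{and}\qquad\frac{\al\gamma}p>2.
\]
Let $\theta\in(0,\frac14)$ with $\frac1\theta\in\N$, to be fixed at the end, and let $\theta':=\theta^{\gamma+1}$. The constants $C$ below depend only on $n$, $\phi$, $\chi$ and $\ov\chi$, and not on $\theta$.

{\em Step 1: Smallness of $\omega$.} Take $0\le\zeta\in C_0^\infty(B_4)$ with $\zeta=1$ in $B_3$. As $\rho=1$ is good and $0\le\omega(t)\le\omega(T)$,
\[
 \int_{B_3}u(t)\le\int u_0\zeta+\int\omega(t)\Del\zeta\le C\qquad\mbox{for all }t\le T.
\]
Hence $\int_{B_3}\omega(T)\le CN(1)\le C\eps$. In (\ref{mv}) we choose first $s$ and then $\eps$ small, depending on $\theta$, and obtain
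\begin{equation}\label{s1}
 \omega\le\frac{\eta^2}p\qquad\mbox{for }\theta'\le|x|\le1\mbox{ and }t\le T.
\end{equation}
In particular, $\theta$ is good.

{\em Step 2: A subsolution.} Let $F:=\omega+\frac\eta p$ and
\[
 y:=v^p\Big(1+\frac p\eta\omega\Big)^{-\eta}=\Big(\frac\eta p\Big)^\eta v^pF^{1-p}.
\]
The function $(v,F)\mapsto v^pF^{1-p}$ is convex, and $F_t-\Del F\ge u_0-u$. Since $\eta/F\le p$, for $x\ne0$ we get
\[
 y_t-\Del y\le y\Big(-pu+\frac\eta F(u-u_0)\Big)\le-\frac\eta Fu_0y.
\]
Where (\ref{s1}) holds, we have $F\le\eta$ and $v^p\le2y$. Thus
\[
 y_t-\Del y+Vy\le0\quad\mbox{in }(B_1\setminus\{0\})\times(0,T],\qquad\mbox{where }V:=\chi|x|^{-2}{\bf1}_{\{|x|\ge\theta'\}}.
\]
By (\ref{blow}), $y\to0$ as $x\to0$. From $y\le v^p$ and $v(t)\le S_tv_0$ we also have
\[
 \limsup_{t\searrow0}\,\sup_{B_1}y\le\limsup_{t\searrow0}\,\sup_{B_1}v^p\le m_0^{p/\al}.
\]

{\em Step 3: A barrier.} Let $h_1:=2-|x|^2$, $h_2:=|x|^\gamma+2\theta'/|x|$ and $h:=\min\{h_1,h_2\}$. Then $-\Del h_1=2n\ge\mu h_1$. As $1/|x|$ is superharmonic, we also have $-\Del h_2+Vh_2\ge\mu h_2$ for $\theta'\le|x|\le1$. Moreover, $h_1<h_2$ for $|x|\le\theta'$, and $h=1$ on $\pa B_1$. Thus $e^{-\mu t}h$ is locally a minimum of classical supersolutions, and may be used in the maximum principle. For $k\in\N$ let
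\[
 E_k:=\max_{1\le i\le k}e^{\mu i}m_i(1)^{p/\al}.
\]
Then $y\le e^{-\mu t}E_k$ on $\pa B_1$ for $t\le\min\{k,T\}$, and hence for these $t$,
\[
 y\le e^{-\mu t}\big(E_kh+m_0^{p/\al}h_1\big)\qquad\mbox{in }B_1\setminus\{0\}.
\]
On $\pa B_{3\theta}$ we have $h\le C\theta^\gamma$ and $v^p\le2y$. So with some $C\ge1$,
\[
 v^p\le C\big(\theta^\gamma E_k+m_0^{p/\al}\big)e^{-\mu t}h_1
\]
on $\pa B_{3\theta}$. Since $v^p$ is a subsolution of the heat equation, this inequality extends to $\ov B_{3\theta}$.

{\em Step 4: Summation.} For $|x|\le3\theta$ and $t\in(k-1,k]\cap(0,T]$, it follows that
\[
 v^\al\le C\theta^{\al\gamma/p}\sum_{i=1}^ke^{-\mu\al(k-i)/p}m_i(1)+Ce^{-\mu\al k/p}m_0.
\]
Each interval $(k-1,k]$ consists of $\theta^{-2}$ of the intervals used in the definition of $N(\theta)$. Summing over $k$ gives
\[
 N(\theta)\le C\theta^{\frac{\al\gamma}p-2}N(1)+C\theta^{-2}m_0.
\]
We now fix $\theta$ so small that $C\theta^{\al\gamma/p-2}\le\frac12$.
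\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that (\ref{sing}) holds and that a smooth solution exists. By (\ref{mv}) and $\|\omega(T)\|_1\le CT$, we can choose $T\le R^2$ so small that $R$ is good. Then $N(R)=m_1(R)\le K^\al$. By (\ref{blow}), we reach a contradiction once we find arbitrarily small good radii.

(i) Choose $R$, $\ov\chi$ and $\chi>\chi_\star$ such that (\ref{sing}) holds and $|x|^2u_0\ge\chi$ in $B_{5R}\setminus\{0\}$. With the constants from Lemma \ref{step}, define $\eps_0$ by $\eps_0^\al=\min\{\eps,\frac\eps{2C_1}\}$. If $K\le\eps_0$, then by induction $\theta^iR$ is good and $N(\theta^iR)\le\eps$ for all $i$.

(ii) Fix $R$ with $B_{5R}\subset\Om$. For $i\in\N$ let $\chi_i:=\chi_\star+\frac1i$, and let $\theta_i$, $\theta_i'$ and $\eps_i$ be given by Lemma \ref{step} with $\chi=\chi_i$ and $\ov\chi=\chi_1$. Choose $k_i\in\N$ with $2^{-k_i}\eps_i\le\eps_{i+1}$, and put $\rho_1:=R$ and $\rho_{i+1}:=\theta_i^{k_i}\rho_i$. Take a strictly decreasing sequence of numbers $r_i\in(0,\theta_i'\rho_{i+1}]$, and a smooth nondecreasing function $\chi:(0,\infty)\to(\chi_\star,\chi_1]$ with $\chi(r_i)=\chi_i$. Let
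\[
 u_0(x):=\chi(|x|)\,|x|^{-2},
\]
and let $0\not\equiv v_0\in C^\infty(\bom)$ satisfy $0\le v_0\le\eps_1^{1/\al}$ and vanish in $B_{4R}$. Then $m_0=0$. If $\rho_i$ is good and $N(\rho_i)\le\eps_i$, then $k_i$ applications of Lemma \ref{step} show that $\rho_{i+1}$ is good and $N(\rho_{i+1})\le\eps_{i+1}$. So all $\rho_i$ are good, and no smooth solution exists.

It remains to compute $\Theta(u_0)$. For $y\in B_R$, $x\in\bom$ and $t\le1$, the kernel $G(x,y,t)$ differs from the Gauss kernel of $\R^n$ by a bounded function, because the difference solves the heat equation with zero initial data and bounded Neumann data. The convolution of $|x|^{-2}$ with the Gauss kernel is largest at the origin, where it equals $\frac1{2(n-2)t}$. Bounded parts of $u_0$ do not contribute to $\Theta$, and $\chi(r)\to\chi_\star$ as $r\searrow0$. Hence $\Theta(u_0)=\frac{\chi_\star}{2(n-2)}=\Theta_\star$.
\end{proof}

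\section{Uniqueness and initial behavior. Proof of Theorems \ref{T3} and \ref{T4}}
For two smooth solutions $(u_1,v_1)$ and $(u_2,v_2)$ with the same data, let
\[
 U:=u_1-u_2,\qquad V:=v_1-v_2,\qquad W:=\omega_1-\omega_2.
\]
By (\ref{om}), $W$ is of class $C^{2,1}$ for $t>0$, with $\Del W=U$ and $\pa_\nu W=0$. Convex distances between solutions are a known tool for uniqueness (\cite{Gaj}). When $\phi(\xi)=\xi$, the reaction term in the relative entropy can be cancelled exactly.

\begin{proof}[Proof of Theorem \ref{T3}]
The function $Y:=V+W$ satisfies $Y_t=\Del V$, so that
\begin{equation}\label{u1}
 \frac12\frac d{dt}\io Y^2=-\io|\na V|^2+\io UV.
\end{equation}
For $\eps>0$, the expression $H_\eps:=(v_2+\eps)\ln\frac{v_2+\eps}{v_1+\eps}+v_1-v_2$ is a convex function of $(v_1,v_2)$, and $0\le H_\eps\le V^2/\eps$. By convexity and $\ln\xi\le\xi-1$,
\begin{align*}
 \frac d{dt}\io H_\eps
 &\le-\io\frac{u_1v_1V}{v_1+\eps}+\io u_2v_2\ln\frac{v_1+\eps}{v_2+\eps}
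 \le-\io\frac{u_1v_1V}{v_1+\eps}+\io\frac{u_2v_2V}{v_2+\eps}\\
 &=-\io UV+\eps\io\Big(\frac{u_1V}{v_1+\eps}-\frac{u_2V}{v_2+\eps}\Big)\le-\io UV+2\eps M.
\end{align*}
Adding (\ref{u1}), we obtain $\frac d{dt}\io(\frac12Y^2+H_\eps)\le2\eps M$.

Since $\Theta(u_0)<\infty$, we have $\|S_\sigma u_0\|_2^2\le M\|S_\sigma u_0\|_\infty\le C/\sigma$ for $\sigma\le1$, and thus $\cN u_0\in L^2(\Om)$. By (\ref{om}) and (\ref{K3}), $0\le\omega_i(t)\le\cN u_0+C$ for small $t$. Dominated convergence shows that $W(t)\to0$ in $L^2(\Om)$ as $t\searrow0$. Also $\|V(t)\|_2^2\le K\|V(t)\|_1\to0$. Therefore
\[
 \io\Big(\frac12Y^2+H_\eps\Big)(t)\le2\eps Mt.
\]
Letting $\eps\searrow0$ gives $V=0$ and $Y=0$. Hence $W=0$ and $U=0$.
\end{proof}

For bounded data we have to deal with the zeros of $v_0$. We use a Neumann version of Glaeser's classical inequality.

\begin{lem}\label{gl}
If $f\in C^2(\bom)$ is positive with $\pa_\nu f=0$, then $|\na f|^2\le2\|D^2f\|_\infty f$.
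\end{lem}

\begin{proof}
Let $Q:=|\na f|^2/f$ and $q\ge2$. An integration by parts gives
\[
 \io Q^q=\frac1{q-1}\io f^{1-q}\,\na\cdot\big(|\na f|^{2q-2}\na f\big)\le\frac{2q-2+\sqrt n}{q-1}\|D^2f\|_\infty\io Q^{q-1}.
\]
Apply H\"older's inequality and let $q\to\infty$.
\end{proof}

We also use the Li--Yau inequality for non-convex boundaries, due to J.~Wang \cite{Wang}. It states that positive solutions $f$ of the Neumann heat equation in $\Om$ satisfy $\frac{|\na f|^2}{f^2}-C\frac{f_t}f\le C'(1+\frac1t)$, with $C,C'>0$ depending only on $\Om$. In particular,
\begin{equation}\label{LY}
 f(x,t'')\ge cf(x,t')\qquad\mbox{for }0<t'\le t''\le\min\{2t',1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
{\em Boundedness and continuity.} Let $v_0\in C^\kappa(\bom)$ with $\kappa\in(0,1)$, and let $(u,v)$ be the $j$-th approximate solution. Let $t_1\le\min\{1,\frac1{2\Lambda K}\}$, and let $t_\star\in(0,t_1]$ be maximal such that $u\le2\|u_0\|_\infty$ on $[0,t_\star]$. The constants below do not depend on $j$, $t_1$ or $t_\star$. By comparison,
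\begin{equation}\label{b1}
 cS_{t-t'}v(t')\le v(t)\le S_{t-t'}v(t')\qquad\mbox{for }0\le t'<t\le t_\star.
\end{equation}
From (\ref{K1}) and $\io D_x^2G\,dy=0$ we get $\|D^2S_tv(0)\|_\infty\le Ct^{\frac\kappa2-1}$ and $\|D^2S_\rho(uv)\|_\infty\le C/\rho$. Duhamel's formula, Lemma \ref{gl} and (\ref{b1}) therefore give
\[
 |\na v(t)|\le Ct^{\frac\kappa4-\frac12}\sqrt{S_tv(0)}+C\int_0^t\rho^{-\frac12}\sqrt{S_\rho(uv)(t-\rho)}\,d\rho\le Ct^{\frac\kappa4-\frac12}\sqrt{v(t)}.
\]
By (\ref{lam}), $\sqrt{a(t)}$ thus has Lipschitz constant at most $\ell(t):=Ct^{\frac\kappa4-\frac12}$, so that
\[
 |a(y,t)-a(x,t)|\le2\ell(t)\sqrt{a(x,t)}\,|x-y|+\ell^2(t)|x-y|^2.
\]
We insert this into (\ref{fr}) with $t_0=0$. By (\ref{b1}) and (\ref{LY}), $A(t')\ge ca(x,t')\min\{t',t-t'\}$. Using (\ref{K2}) and letting $s\searrow0$, for $t\le t_\star$ we obtain
\begin{equation}\label{b2}
 \big|u(x,t)-(S_{r+1/j}u_0)(x)\big|\le C\int_0^t\Big(\frac{\ell(t')}{\sqrt{\min\{t',t-t'\}}}+\ell^2(t')\Big)dt'\le c_1t^{\kappa/4}
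\end{equation}
with some $c_1>0$, where $r:=\int_0^ta(x,\cdot)\le\Lambda Kt$.

If we choose $t_1$ with $c_1t_1^{\kappa/4}<\|u_0\|_\infty$, then (\ref{b2}) forces $t_\star=t_1$. Together with Theorem \ref{T1}, this shows that the limit solution has $u\in L^\infty(\Om\times(0,\infty))$. If $u_0$ is continuous, then (\ref{b2}) also gives $\|u(t)-u_0\|_\infty\to0$ as $t\searrow0$. The statements on $v$ follow from Duhamel's formula and (\ref{K1}), since $uv$ is bounded.

{\em Uniqueness.} We combine the $H^{-1}$ method, used for related systems in \cite{BLT} and \cite{CDJ}, with the Hellinger distance. Let $u_1$ and $u_2$ be bounded on $(0,T)$ with $T<\infty$. Then $cS_tv_0\le v_i(t)\le S_tv_0$. Thus $d:=\sqrt{v_1}-\sqrt{v_2}$ satisfies $|\phi(v_1)-\phi(v_2)|\le C\sqrt{v_1}\,|d|$, and
\[
 \frac12\frac d{dt}\io|\na W|^2=-\io\phi(v_1)U^2-\io Uu_2\big(\phi(v_1)-\phi(v_2)\big)\le-\frac\lambda2\io v_1U^2+C\io d^2.
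\]
As $d^2$ is a convex function of $(v_1,v_2)$,
\[
 \frac d{dt}\io d^2\le-\io d\,\big(U\sqrt{v_1}+u_2d\big)\le\frac\lambda2\io v_1U^2+C\io d^2.
\]
Finally, $\io|\na W|^2\le\|U\|_\infty\|W\|_1$ and $\io d^2\le\|V\|_1$ both tend to zero as $t\searrow0$. Gronwall's lemma gives $d=0$ and $\na W=0$, so that $V=0$ and $U=0$.
\end{proof}

\end{document}
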